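\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\bf A Short Proof of Finite--time Blow Up for Long--wave Unstable
Thin Film Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the blow--up theorem of Chugunova, Pugh and
Taranets [arXiv:1008.0385] for $h_t=-a_0(h^nh_{xxx})_x-a_1(h^mh_x)_x$ on
the line. Nonnegative, compactly supported $H^1$ data with negative energy
give rise to a compactly supported strong solution that becomes unbounded
in finite time. The second moment argument is replaced by an elementary
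inequality at a fixed time, which shows that the dissipation dominates the
square of the energy. One argument covers all $0<n<2$ and $m\geqslant n+2$.
The solution is constructed in full, using only the classical theory of
uniformly parabolic equations.
\end{abstract}

\textbf{keywords:} thin film equation, degenerate parabolic equations,
finite--time blow--up, energy dissipation, finite speed of propagation

\section{Introduction}

For many parabolic gradient flows, negative energy forces a singularity in
finite time. The semilinear heat equation is the standard example. There,
Levine's argument \cite{Levine} turns the energy identity into an ordinary
differential inequality that has no global solution. It makes no use of the
maximum principle, so one can hope for something similar for equations of
fourth order.

This article concerns nonnegative solutions of
\begin{equation}\label{pde}
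h_t=-a_0(h^nh_{xxx})_x-a_1(h^mh_x)_x,\qquad a_0,a_1>0 .
\end{equation}
Here $h$ is the thickness of a liquid film, which surface tension flattens
and a second--order effect, such as gravity under a ceiling, destabilizes.
With
\begin{equation}\label{pressure}
p:=m-n+1,\qquad P:=a_0h_{xx}+\tfrac{a_1}{p}h^p,
\end{equation}
the equation reads $h_t+(h^nP_x)_x=0$. Formally the mass $M=\int h\,dx$ is
conserved and $\frac{d}{dt}\E=-\D$, where
\begin{equation}\label{ED}
\E(h):=\int\Big\{\tfrac{a_0}{2}h_x^2-\tfrac{a_1}{p(p+1)}h^{p+1}\Big\}dx,
\qquad
\D(h):=\int_{\{h>0\}}h^nP_x^2\,dx
\end{equation}
are the energy and the dissipation.

The question of blow--up for such equations was raised by Hocherman and
Rosenau \cite{HoRo}. Bertozzi and Pugh \cite{BP1} identified $m=n+2$, that
is $p=3$, as the critical case for nonnegative solutions, and conjectured
that blow--up can occur when $m\geqslant n+2$. In \cite{BP2} they proved
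this for $n=1$ by justifying an inequality found formally by Bernoff,
\begin{equation}\label{moment}
\int x^2h(x,t)\,dx\leqslant\int x^2h_0\,dx+6\,\E(h_0)\,t .
\end{equation}
Further criteria for $n=1$ are given by Liu and Wang \cite{LW} and by Bian
\cite{Bian}.

Chugunova, Pugh and Taranets \cite[Theorem 4]{CPT} extended the result of
\cite{BP2} to
\begin{equation}\label{range}
\begin{cases}
0<n\leqslant\frac12, & 4-n\leqslant m<6-n,\\
\frac12<n\leqslant 1, & m\geqslant 4-n,\\
1<n<2, & m\geqslant n+2;
\end{cases}
\end{equation}
see also \cite{CT} for concentration of mass. They work with
$\int x^2h^{2-n}dx$. When $n\neq1$, their analogue of \eqref{moment}
contains an exponential weight that depends on $\|h\|_\infty$, and a
multiple of $\iint x^2h_{xx}^2$ whose sign is unfavourable for $n>1$. The
growth rates of these terms then have to be compared, separately for $n<1$
and $n>1$. The article \cite{EPJ} also announces a proof of the blow--up
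conjecture for power laws. We know it only through its abstract, so we
cannot compare methods with it, and we claim no priority for the exponents
outside \eqref{range}.

\subsection*{Outline of results}

We prove the theorem of \cite{CPT} for all $0<n<2$ and $m\geqslant n+2$, a
range that contains \eqref{range}. The main step is Theorem \ref{ThIneq}:
for every $\kappa>0$,
$$
-2\,\E(h)\leqslant\kappa M+C_*\,\D(h)^{1/2},
$$
where $C_*$ depends on $h$ only through its mass. This is a statement about
functions of one variable, and its proof takes a page. If $\E(h_0)<0$, it
gives the Riccati inequality $\frac{d}{dt}|\E|\geqslant c\,\E^2$, so the
solution cannot last forever. This argument is in Section \ref{SecBlow},
which can be read directly after Section \ref{SecMain}.

Since $C_*$ does not involve the length of the support, no rate of spreading
is needed, and the existence theory becomes short as well. We stop smooth
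approximate solutions when they reach height $K$. Until then the unstable
term is a harmless perturbation, whatever the value of $m$. A single local
entropy estimate gives positivity of the approximations, regularity of the
limit and compact support. We do not need the time--stepping, the local
energy estimate, the Gagliardo--Nirenberg inequalities or the Stampacchia
lemma for systems that are used in \cite{CPT}.

The tools of the existence theory are known. The regularization, the
H\"older estimate and the positivity argument are those of Bernis and
Friedman \cite{BF}, in the one--parameter form used by Novick-Cohen and
Shishkov \cite{NS}. The $\alpha$--entropy comes from \cite{BBDK,BBD,BP96}.
Local entropy estimates were used to prove finite speed of propagation by
Bernis \cite{Bernis}, and for \eqref{pde} in \cite{BP1,NS,CPT}. The
iteration in Section \ref{SecSpeed} is Stampacchia's; see \cite{HS} for its
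use with thin films. The proof of Theorem \ref{ThIneq} starts from the
virial identity behind \eqref{moment}. Our contribution is the way this
identity is compared with the dissipation.

\section{Generalized weak solution}\label{SecDef}

From now on $0<n<2$ and $m\geqslant n+2$, so that $p\geqslant3$. We use the
notions of solution of \cite{CPT}, on the line. Let $Q_T=\R\times(0,T)$ and
$\mathcal P_T=\{(x,t):0<t\leqslant T,\ h(x,t)>0\}$.

\begin{definition}\label{Def}
Let $0<T^*\leqslant\infty$. A function $h\geqslant0$ on $\R\times[0,T^*)$ is
a compactly supported generalized weak solution with initial data $h_0$ if
$h(\cdot,0)=h_0$ and, for every $T<T^*$, it has compact support in
$\overline{Q}_T$ and
\begin{gather}
h\in C^{1/2,1/8}_{x,t}(\overline Q_T)\cap L^\infty(0,T;H^1(\R)),
\label{def1}\\
h\in C^{4,1}_{x,t}(\mathcal P_T),\qquad h^{n/2}P_x\in L^2(\mathcal P_T),
\qquad h_t\in L^2(0,T;(H^1(\R))'),\label{def2}\\
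\int_0^T\langle h_t,\phi\rangle\,dt=\iint_{\mathcal P_T}h^nP_x\,\phi_x\,dxdt
\quad\text{for all }\phi\in L^2(0,T;H^1(\R)).\label{def3}
\end{gather}
It is a strong solution if moreover, for every $T<T^*$ and every $\alpha$
with $\max\{-\frac12,n-2\}<\alpha<1$,
\begin{equation}\label{def4}
h^{\frac{\alpha+2}{2}}\in L^2(0,T;H^2(\R)),\qquad
h^{\frac{\alpha+2}{4}}\in L^4(0,T;W^1_4(\R)).
\end{equation}
\end{definition}

Such a solution attains $h_0$ uniformly and in $L^2$, and it conserves mass
by \eqref{def3}. The choice $\alpha=0$ gives $h\in L^2(0,T;H^2(\R))$. In
\cite{CPT} the extra regularity is required for one $\alpha\in(-\frac12,1)$
for which $h_0$ has finite $\alpha$--entropy. For data that vanish on an
interval this forces $\alpha>n-2$, so \eqref{def4} includes every such
$\alpha$.

\section{Main results}\label{SecMain}

As in \cite{CPT}, with $H(t)=\|h(\cdot,t)\|_\infty$, put
$$
B_1(T):=\frac{a_1^2}{a_0}\int_0^TH^{2m-n}dt,\qquad
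B_2(T):=\int_0^T\Big\{\frac{a_1^4H^{4m-n}}{2a_0^3(2m-n+1)^2}
+\frac{a_1^2H^{2m-n}}{2a_0p^2}\Big\}dt .
$$
For $n<1$ let $G_0(z)=z^{2-n}/((2-n)(1-n))$.

\begin{theorem}[Existence]\label{ThEx}
Let $h_0\in H^1(\R)$ be nonnegative, compactly supported and not identically
zero. There are $T^*\in(0,\infty]$ and a compactly supported strong solution
$h$ on $\R\times[0,T^*)$ with initial data $h_0$ such that, for every
$T<T^*$,
\begin{gather}
\E(h(\cdot,T))+\int_0^T\D(h(\cdot,t))\,dt\leqslant\E(h_0),\label{energy}\\
\int h_x^2(x,T)\,dx\leqslant e^{B_1(T)}\int h_{0x}^2\,dx,\label{b1}\\
\int\{h_x^2+G_0(h)\}(x,T)\,dx\leqslant
e^{B_2(T)}\int\{h_{0x}^2+G_0(h_0)\}\,dx\quad\text{if }n<1.\label{b2}
\end{gather}
If $T^*<\infty$, then
\begin{equation}\label{blow}
\limsup_{t\to T^*}\|h(\cdot,t)\|_{H^1(\R)}=
\limsup_{t\to T^*}\|h(\cdot,t)\|_{L^\infty(\R)}=\infty .
\end{equation}
\end{theorem}

Estimates \eqref{energy}--\eqref{b2} and \eqref{def4} are the bounds of
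\cite[Theorems 1 and 2]{CPT} on the line. For $1\leqslant n<2$ the entropy
of \cite{CPT} is normalized so that $G_0(0)>0$. Both sides of \eqref{b2} are
then infinite and there is nothing to prove.

\begin{theorem}[Energy and Dissipation]\label{ThIneq}
Let $h\in H^2(\R)$ be nonnegative, compactly supported and of class $C^3$ on
$\{h>0\}$, and let $M=\int h\,dx$. For every $\kappa>0$,
\begin{equation}\label{key}
-2\,\E(h)\leqslant\kappa M+C_*\,\D(h)^{1/2},\qquad
C_*=C\,(M^{1/2}+M^{3/2}),
\end{equation}
where $C$ depends only on $a_0$, $a_1$, $p$ and $\kappa$.
\end{theorem}

\begin{theorem}[Finite Time Blow Up]\label{ThBlow}
Let $0<n<2$ and $m\geqslant n+2$. Let $h_0\in H^1(\R)$ be nonnegative and
compactly supported, with $\E(h_0)<0$. Then the solution of Theorem
\ref{ThEx} has $T^*<\infty$ and satisfies \eqref{blow}. More precisely,
every compactly supported strong solution on $\R\times[0,T^*)$ with initial
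data $h_0$ that satisfies \eqref{energy} has
$$
T^*\leqslant C_*^2/|\E(h_0)|,
$$
where $C_*$ is the constant in \eqref{key} for $M=\int h_0\,dx$ and
$\kappa=|\E(h_0)|/M$.
\end{theorem}

\section{Proof of existence of strong solutions}\label{SecEx}

\subsection{Regularized problem}

Choose $r_0>1$ with $\operatorname{supp}h_0\subseteq[1-r_0,r_0-1]$, and let
$\omega_\rho\geqslant0$ be a standard mollifier supported in $[-\rho,\rho]$.
For $0<\eps<e^{-r_0}$ put $L=\log(1/\eps)$ and $\Omega_\eps=(-L,L)$. On
$\Omega_\eps$, with periodic boundary conditions, consider
\begin{equation}\label{reg}
h_t+(f_\eps(h)P_x)_x=0,\qquad
h(\cdot,0)=h_{0\eps}:=\omega_\eps*h_0+\eps,\qquad
\frac1{f_\eps(z)}=\frac1{z^n}+\frac{\eps^4}{z^4}.
\end{equation}
By Lemma \ref{Classical} there is a maximal smooth positive solution
$h_\eps$. For each integer $K\geqslant\|h_0\|_\infty+1$ let
$$
\tau_{\eps,K}:=\sup\{T\leqslant K:\ h_\eps\text{ exists and }
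h_\eps\leqslant K\text{ on }[0,T]\}.
$$
Integrals of functions of $h_\eps$ are over $\Omega_\eps$ unless otherwise
indicated. Except in Section \ref{SecBlow}, the positive constants $c,C$ may
depend on $K$, $h_0$, $\alpha$ and the parameters in \eqref{pde}, but not on
$\eps$ or on cut--off functions.

Call $\alpha\in(-\frac12,1)$ \emph{admissible} if $\beta:=\alpha+2-n$ is
positive and different from $1$. For such $\alpha$ define the entropy
\begin{equation}\label{G}
G^{(\alpha)}_\eps(z):=\frac{z^\beta}{\beta(\beta-1)}
+\frac{\eps^4z^{\alpha-2}}{(2-\alpha)(3-\alpha)},
\qquad\text{so that}\qquad
\big(G^{(\alpha)}_\eps\big)''(z)=\frac{z^\alpha}{f_\eps(z)} .
\end{equation}
We have $h_{0\eps}\geqslant\eps$, with equality for $|x|\geqslant r_0$, and
$L\eps^b\to0$ for every $b>0$. Hence, as $\eps\to0$,
\begin{equation}\label{data}
\int h_{0\eps,x}^2\to\int_\R h_{0x}^2,\qquad
\int h_{0\eps}^b\to\int_\R h_0^b\quad(b>0),\qquad
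\eps^4\int h_{0\eps}^{\alpha-2}\to0 .
\end{equation}

\subsection{A priori estimates}

The first three lemmas are proved in Appendix \ref{AppA}, and the fourth in
Section \ref{SecSpeed}. We write $B_{i,\eps}$ for $B_i$ computed from
$h_\eps$, and $P_\eps$ for $P$ computed from $h_\eps$.

\begin{lemma}\label{LemEnt}
Let $\alpha$ be admissible, and let $\zeta(x)$ be smooth and periodic with
$0\leqslant\zeta\leqslant1$. For $t<\tau_{\eps,K}$, the function $h=h_\eps$
satisfies
\begin{equation}\label{ent}
\frac{d}{dt}\int\zeta^4G^{(\alpha)}_\eps(h)
+c\int\zeta^4\big(h^\alpha h_{xx}^2+h^{\alpha-2}h_x^4\big)
\leqslant C\int h^{\alpha+2}\big(\zeta^4+\zeta_x^4+\zeta_{xx}^2\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{LemBasic}
The solution $h_\eps$ conserves mass and exists beyond $\tau=\tau_{\eps,K}$.
If $\tau<K$, then $\max h_\eps(\cdot,\tau)=K$. For $T\leqslant\tau$,
\begin{gather}
\E(h_\eps(\cdot,T))+\int_0^T\!\!\int f_\eps(h_\eps)P_{\eps,x}^2
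=\E(h_{0\eps}),\qquad
\int h_{\eps,x}^2(x,T)\leqslant e^{B_{1,\eps}(T)}\int h_{0\eps,x}^2,
\label{basic}\\
\int h_{\eps,x}^2(x,T)+\int_0^T\!\!\int f_\eps(h_\eps)P_{\eps,x}^2
+\|h_\eps\|_{C^{1/2,1/8}_{x,t}(\Omega_\eps\times[0,T])}\leqslant C.
\label{unif}
\end{gather}
\end{lemma}

\begin{lemma}\label{LemBlend}
If $n<1$ and $T\leqslant\tau_{\eps,K}$, then
$$
\int\{h_{\eps,x}^2+G^{(0)}_\eps(h_\eps)\}(x,T)\leqslant
e^{B_{2,\eps}(T)}\int\{h_{0\eps,x}^2+G^{(0)}_\eps(h_{0\eps})\}.
$$
\end{lemma}

\begin{lemma}\label{LemTail}
For each $K$ there is $R<\infty$ such that
$$
\sup\{h_\eps(x,t):\ R\leqslant|x|\leqslant L,\ t\leqslant\tau_{\eps,K}\}\to0
\quad\text{as }\eps\to0 .
$$
\end{lemma}

Lemma \ref{LemBlend} serves only to obtain \eqref{b2}.

\subsection{Proof of existence and regularity}

\begin{proof}[Proof of Theorem \ref{ThEx}]
\emph{The limit.} By \eqref{unif}, the stopped solutions
$h_\eps(x,\min\{t,\tau_{\eps,K}\})$ are bounded and equicontinuous for each
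$K$. Choose a diagonal sequence $\eps\to0$ along which, for every $K$, they
converge locally uniformly on $\R\times[0,K]$ and $\tau_{\eps,K}\to\tau_K$.
By Lemma \ref{LemTail}, the limit vanishes for $|x|\geqslant R$ and the
convergence is uniform on all of $\Omega_\eps\times[0,K]$. We have
$\tau_K\leqslant\tau_{K+1}$, and the limits for $K$ and $K+1$ agree for
$t\leqslant\tau_K$. They therefore define a single function $h\geqslant0$,
with $h(\cdot,0)=h_0$ and $h\leqslant K$ for $t\leqslant\tau_K$. By Lemma
\ref{LemBasic},
\begin{equation}\label{alt}
\tau_K=K\qquad\text{or}\qquad\|h(\cdot,\tau_K)\|_\infty=K .
\end{equation}
It follows that $0<\tau_K<\tau_{K+1}$. Set $T^*=\lim\tau_K$. If
$T^*<\infty$, the second alternative in \eqref{alt} holds for all $K>T^*$.
This proves \eqref{blow}, since $\|h\|_\infty\leqslant\|h\|_{H^1}$.

Now fix $T<T^*$ and $K$ with $\tau_K>T$, so that $\tau_{\eps,K}>T$ for small
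$\eps$. Property \eqref{def1} follows from \eqref{unif}.

\emph{The equation.} By Lemma \ref{Classical}(ii), $h_\eps\to h$ with all
derivatives, locally uniformly in $\mathcal P_T$. By \eqref{unif}, a
subsequence of $f_\eps(h_\eps)^{1/2}P_{\eps,x}$, extended by zero outside
$\Omega_\eps$, has a weak limit $q$ in $L^2(Q_T)$, and $q=h^{n/2}P_x$ on
$\mathcal P_T$. Since $f_\eps(z)\to z^n$ uniformly on $(0,K]$, the fluxes
$f_\eps(h_\eps)P_{\eps,x}$ converge weakly to $h^{n/2}q$. This function
equals $h^nP_x$ on $\mathcal P_T$ and vanishes elsewhere. Thus
$h_t=-(h^{n/2}q)_x$ in distributions, which gives \eqref{def2} and, by
density, \eqref{def3}.

\emph{Regularity.} Given $\alpha$ as in \eqref{def4}, choose an admissible
$\alpha'\leqslant\alpha$. Integrate \eqref{ent} for $\alpha'$ in time, with
a fixed compactly supported $\zeta$ that equals $1$ on $I=(-R-1,R+1)$. The
initial term is bounded by \eqref{data}, and
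$G^{(\alpha')}_\eps\geqslant-C$ on $(0,K]$. As
$h_\eps^{\alpha-\alpha'}\leqslant C$, we obtain
$$
\int_0^T\!\!\int_I\big(h_\eps^\alpha h_{\eps,xx}^2
+h_\eps^{\alpha-2}h_{\eps,x}^4\big)\leqslant C .
$$
So $h_\eps^{(\alpha+2)/2}$ is bounded in $L^2(0,T;H^2(I))$ and
$h_\eps^{(\alpha+2)/4}$ is bounded in $L^4(0,T;W^1_4(I))$. Both converge
uniformly, and \eqref{def4} follows.

\emph{The bounds.} Uniform convergence gives $B_{i,\eps}(T)\to B_i(T)$. It
also gives $\int h_\eps^{p+1}\to\int_\R h^{p+1}$ at time $T$, because the
region $|x|\geqslant R$ contributes at most
$(\sup_{|x|\geqslant R}h_\eps^p)\int h_{0\eps}$. Now \eqref{energy},
\eqref{b1} and \eqref{b2} follow from \eqref{basic} and Lemma
\ref{LemBlend}, by \eqref{data}, weak lower semicontinuity and Fatou's
lemma.
\end{proof}

\section{Finite speed of propagation}\label{SecSpeed}

The bound on $\int h_{\eps,x}^2$ gives a constant $c\leqslant K^{-2}$ such
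that, up to time $\tau_{\eps,K}$,
\begin{equation}\label{near}
\tfrac12h_\eps(x,t)\leqslant h_\eps(y,t)\leqslant2h_\eps(x,t)
\qquad\text{whenever }|y-x|\leqslant c\,h_\eps(x,t)^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{LemTail}]
Take $\alpha=n/2$. Then $\beta=2-n/2>1$, so $\alpha$ is admissible and
$G:=G^{(\alpha)}_\eps$ satisfies $G(z)\geqslant cz^\beta$. For
$s\geqslant r_0$ let
$$
F_\eps(s):=\sup_{t\leqslant\tau_{\eps,K}}\int_{s<|x|<L}h_\eps^\beta\,dx,
\qquad F(s):=\limsup_{\eps\to0}F_\eps(s).
$$
The function $F$ is nonincreasing, and $F(r_0)\leqslant F_0:=K^{\beta-1}M$
by conservation of mass. Once $L>s+1$, \eqref{near} shows that
\begin{equation}\label{sup}
h_\eps(x,t)^{\beta+2}\leqslant CF_\eps(s)\qquad
\text{for }s\leqslant|x|\leqslant L,\ t\leqslant\tau_{\eps,K}.
\end{equation}
So it is enough to find $R$ with $F(R)=0$.

Given $\rho>0$, let $\eps$ be so small that $L>s+\rho+1$. Choose $\zeta$
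equal to $0$ for $|x|\leqslant s$ and to $1$ for
$s+\rho\leqslant|x|\leqslant L$, with
$\zeta_x^4+\zeta_{xx}^2\leqslant C\rho^{-4}$. Since $\alpha+2=\beta+n$,
estimates \eqref{ent} and \eqref{sup} give
$$
\frac{d}{dt}\int\zeta^4G(h_\eps)\leqslant
C\int\zeta^4G(h_\eps)+C\rho^{-4}F_\eps(s)^{1+\nu},
\qquad\nu=\frac{n}{\beta+2}.
$$
At $t=0$ the integral is at most $2LG(\eps)$, which tends to $0$. By
Gr\"onwall's lemma,
$$
F(s+\rho)\leqslant C_1\rho^{-4}F(s)^{1+\nu}
\qquad\text{for all }s\geqslant r_0,\ \rho>0 .
$$
Let $s_0=r_0$ and $s_{k+1}=s_k+\rho_k$, where
$\rho_k^4=2C_1(2^{-k}F_0)^\nu$. By induction $F(s_k)\leqslant2^{-k}F_0$. The
$\rho_k$ decay geometrically, so $R=\lim s_k$ is finite and $F(R)=0$.
\end{proof}

\section{Finite time blow up}\label{SecBlow}

\begin{proof}[Proof of Theorem \ref{ThIneq}]
We may assume that $\D=\D(h)<\infty$. In this proof $C$ depends only on
$a_0$, $a_1$, $p$ and $\kappa$. Introduce the stress
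$$
S:=hP-\tfrac{a_0}{2}h_x^2-\tfrac{a_1}{p(p+1)}h^{p+1},
\qquad\text{which satisfies}\quad S_x=hP_x\quad\text{on }\{h>0\}.
$$
It is integrable, and $S\leqslant0$ almost everywhere on $\{h=0\}$. Let $U$
be the bounded open set where $h>0$ and $S>0$. Since
$\int hh_{xx}=-\int h_x^2$ and $p\geqslant3$,
\begin{equation}\label{virial}
N:=\int_US\ \geqslant\ \int_\R S
=-3\,\E(h)+\tfrac{a_1(p-3)}{p(p+1)}\int_\R h^{p+1}\ \geqslant\ -3\,\E(h).
\end{equation}
We bound $N$ from above, and may assume that $U$ is not empty.

\emph{Pointwise bounds.} On $U$, the quantity
$$
\Pi:=P+\kappa=\kappa+\frac Sh+\frac{a_0h_x^2}{2h}+\frac{a_1h^p}{p(p+1)}
$$
is a sum of four nonnegative terms, so it dominates each of them:
\begin{equation}\label{four}
S\leqslant h\Pi,\qquad h_x^2\leqslant Ch\Pi,\qquad
\max\{1,h\}\leqslant C\Pi^{1/p}\leqslant C\Pi^{1/2}.
\end{equation}
Put
$$
u:=S\,\Pi^{-1},\qquad v:=S\,\Pi^{-1/p},\qquad w:=h^{n/2}|P_x| .
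$$
Then $0<u\leqslant h$, both $u$ and $v$ are at most $CS$, and
$\int_Uw^2\leqslant\D$. For $0<\theta\leqslant1$,
$$
\big|(S\,\Pi^{-\theta})_x\big|=(h-\theta u)\,\Pi^{-\theta}|P_x|
\leqslant h^{1-n/2}\,\Pi^{-\theta}w .
$$
As $0<n<2$, we have $h^{1-n/2}\leqslant\max\{1,h\}$. Taking $\theta=1/p$ and
$\theta=1$ and using \eqref{four}, we get the first two of the bounds
\begin{equation}\label{three}
|v_x|\leqslant Cw,\qquad|u_xh_x|\leqslant Ch^{1/2}w,\qquad
uh^p\leqslant Chv .
\end{equation}
The third follows from $h^{p-1}\leqslant C\Pi^{1-1/p}$.

\emph{Endpoints.} Let $(a,b)$ be a component of $U$. We claim that $u\to0$
at both endpoints and that $\inf_{(a,b)}S=0$. If $h(a)>0$, then $S$ is
continuous at $a$ and $S(a)=0$, so $u\to0$ there. If $h(a)=0$, then
$u\leqslant h\to0$. In that case a bound $S\geqslant\sigma>0$ on $(a,b)$
would give
$$
P\geqslant\frac Sh\geqslant\frac{\sigma}{\|h_x\|_\infty(x-a)},
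$$
which contradicts $P\in L^2(\R)$. The endpoint $b$ is treated in the same
way.

\emph{Integration.} Since $v$ has infimum zero on each component of $U$,
$$
\sup_Uv^{3/2}\leqslant\tfrac32\int_Uv^{1/2}|v_x|
\leqslant C\int_US^{1/2}w\leqslant C(N\D)^{1/2}.
$$
Now write $S=u\Pi=u\,(\kappa+a_0h_{xx}+\frac{a_1}{p}h^p)$ and integrate by
parts on each component. The boundary terms $uh_x$ vanish, so by
\eqref{three},
$$
N=\kappa\int_Uu-a_0\int_Uu_xh_x+\frac{a_1}{p}\int_Uuh^p
\leqslant\kappa M+C(M\D)^{1/2}+CM(N\D)^{1/3}.
$$
By Young's inequality the last term is at most
$\frac13N+CM^{3/2}\D^{1/2}$. Hence
$\frac23N\leqslant\kappa M+C_*\D^{1/2}$, and \eqref{virial} gives
\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThBlow}]
For $t<T^*$ let
$$
y(t):=|\E(h_0)|+\int_0^t\D(h(\cdot,s))\,ds .
$$
This function is locally absolutely continuous, and by \eqref{energy},
$\kappa M=y(0)\leqslant y(t)\leqslant-\E(h(\cdot,t))$. For almost every $t$,
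the function $h(\cdot,t)$ satisfies the hypotheses of Theorem \ref{ThIneq}
and has mass $M$. Therefore
$$
2y\leqslant y+C_*\sqrt{y'},\qquad\text{that is,}\qquad
(-1/y)'\geqslant C_*^{-2}.
$$
Integration gives $t\leqslant C_*^2/y(0)$ for every $t<T^*$, which is the
stated bound. For the solution of Theorem \ref{ThEx}, the finiteness of
$T^*$ implies \eqref{blow}.
\end{proof}

\appendix

\section{Proofs of a priori estimates}\label{AppA}

In this appendix $h=h_\eps$, $P=P_\eps$, $f=f_\eps$ and
$\tau=\tau_{\eps,K}$.

\begin{proof}[Proof of Lemma \ref{LemEnt}]
Let $G=G^{(\alpha)}_\eps$ and $A=fG'$. From
$|G'|\leqslant Cz^{\alpha+1}/f$ and $|f'|\leqslant4f/z$ we get
$|A|\leqslant Cz^{\alpha+1}$ and $|A'|\leqslant Cz^\alpha$. Put
$$
X=\zeta^2h^{\frac\alpha2}h_{xx},\qquad
Y=\zeta^2h^{\frac\alpha2-1}h_x^2,\qquad
Z=h^{\frac\alpha2+1}\big(\zeta^2+\zeta_x^2+|\zeta_{xx}|\big).
$$
Then $|\zeta\zeta_xh^{\alpha/2}h_x|\leqslant\sqrt{YZ}$. Because
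$h\leqslant K$, we also have $\zeta^2h^{\alpha/2}P=a_0X+O(Z)$. Two
integrations by parts give
\begin{align*}
\frac{d}{dt}\int\zeta^4G(h)
&=-\int P\,\big(\zeta^4h^\alpha h_x+(\zeta^4)_xA(h)\big)_x\\
&=-\int\big(a_0X+O(Z)\big)\big(X+\alpha Y+O(\sqrt{YZ}+Z)\big).
\end{align*}
Add $a_0(2+\alpha)/9$ times the identity
\begin{equation}\label{null}
0=\int(\zeta^4h^{\alpha-1}h_x^3)_x
=\int\big(3XY-(1-\alpha)Y^2+4Y\zeta\zeta_xh^{\alpha/2}h_x\big),
\end{equation}
whose last term is $O(Y\sqrt{YZ})$. The terms free of $Z$ add up to $-a_0$
times
$$
\Big(X-\frac{1-\alpha}{3}Y\Big)^2+\frac{(1-\alpha)(1+2\alpha)}{9}\,Y^2 ,
$$
which is positive definite for $-\frac12<\alpha<1$. The others are bounded
by monomials of degree two in $|X|,Y,Z$ that contain a positive power of
$Z$. Young's inequality now gives
$\frac{d}{dt}\int\zeta^4G(h)+c\int(X^2+Y^2)\leqslant C\int Z^2$, which
implies \eqref{ent}.
\end{proof}

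\begin{proof}[Proof of Lemma \ref{LemBasic}]
First let $T<\tau$. Testing \eqref{reg} with $1$ and with $P$ gives
conservation of mass and the energy identity. Testing with $h_{xx}$ and
using $f(z)\leqslant z^n$ gives
\begin{equation}\label{grad}
\frac{d}{dt}\int h_x^2=-2\int f(h)h_{xxx}\big(a_0h_{xxx}+a_1h^{m-n}h_x\big)
\leqslant\frac{a_1^2}{2a_0}\int h^{2m-n}h_x^2 .
\end{equation}
Gr\"onwall's lemma completes the proof of \eqref{basic}. In particular
$\int h_x^2\leqslant C$, so $|h(x,t)-h(y,t)|\leqslant C|x-y|^{1/2}$ and
\eqref{near} holds.

Since $\int h^{p+1}\leqslant K^p\int h_{0\eps}$, the energy is bounded
below. Hence $\iint f(h)P_x^2\leqslant C$, and the flux $f(h)P_x$ is bounded
in $L^2(\Omega_\eps\times(0,T))$. Compare $h$ with $\omega_\rho*h$, whose
time derivative is $-\omega_\rho'*(f(h)P_x)$. For $\rho\leqslant1$ this
gives
$$
|h(x,t)-h(x,s)|\leqslant C\rho^{1/2}+C\rho^{-3/2}|t-s|^{1/2}.
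$$
Taking $\rho=|t-s|^{1/4}$ when $|t-s|\leqslant1$ proves \eqref{unif}.

Next we bound $h$ from below, for fixed $\eps$. As $n<2$, there is an
admissible $\alpha<0$. Estimate \eqref{ent} with $\zeta=1$ gives
$\int h^{\alpha-2}\leqslant C_\eps$ for $t<\tau$. If
$\mu=\min h(\cdot,t)$, then $\int h^{\alpha-2}\geqslant c\mu^\alpha$ by
\eqref{near}. So $h$ stays away from zero on $[0,\tau)$, and by Lemma
\ref{Classical}(i) it exists beyond $\tau$. The estimates extend to $T=\tau$
by continuity. If $\tau<K$, the definition of $\tau$ now forces
$\max h(\cdot,\tau)=K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemBlend}]
Let $G=G^{(0)}_\eps$, so that $G(z)\geqslant G_0(z)\geqslant\frac12z^{2-n}$.
Write $X=h_{xx}=X_+-X_-$, $Y=h_x^2/h$ and $H=\max h(\cdot,t)$. We have
$\frac{d}{dt}\int G(h)=-\int PX$. Adding \eqref{grad}, with its right side
integrated by parts, we find
\begin{equation}\label{blend}
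\frac{d}{dt}\int\{h_x^2+G(h)\}\leqslant-a_0\|X\|_2^2+b\int hX_-,\qquad
b=\frac{a_1^2H^{2m-n}}{2a_0(2m-n+1)}+\frac{a_1H^{m-n}}{p}.
\end{equation}
Since $(\xi/2+\eta)^2\leqslant\frac54(\xi^2+\eta^2)$, we have
$b^2\leqslant\frac52a_0H^{-n}B_{2,\eps}'$.

To reach the exact constants in $B_2$ we improve slightly on the
Cauchy--Schwarz inequality. We have $\int h(X+Y)=0$, and
$\int(3XY-Y^2)=0$ by \eqref{null} with $\zeta=1$ and $\alpha=0$. Moreover
$$
(7X_-+X+Y)^2\leqslant36X^2-4(3XY-Y^2),
$$
because the difference is $3Y^2$ where $X\leqslant0$ and
$35X^2-14XY+3Y^2\geqslant0$ where $X>0$. Hence
$7\int hX_-=\int h(7X_-+X+Y)\leqslant6\|h\|_2\|X\|_2$. The right side of
\eqref{blend} is therefore at most
$$
\frac{9b^2}{49a_0}\int h^2\leqslant\frac{45}{98}B_{2,\eps}'\int h^{2-n}
\leqslant B_{2,\eps}'\int G(h),
$$
and Gr\"onwall's lemma finishes the proof.
\end{proof}

\section{Classical parabolic theory}

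The only result used without proof is local existence and interior Schauder
regularity for uniformly parabolic equations \cite{Ed}. It enters the
constructions of \cite{BF,NS} in the same way.

\begin{lemma}\label{Classical}
Let $f,g\in C^\infty(0,\infty)$ with $f>0$, and consider
$h_t+(f(h)h_{xxx}+g(h)h_x)_x=0$.
\begin{enumerate}
\item[(i)] Smooth positive periodic initial data give a unique smooth
positive periodic solution on a maximal interval $[0,T_{\max})$. If
$T_{\max}<\infty$, then on this interval either $\inf h=0$ or the
$C^{1/2,1/8}_{x,t}$ norm of $h$ is infinite.
\item[(ii)] Let $h$ be a smooth solution on an open rectangle $Q$, with
$h\geqslant\mu>0$ and $\|h\|_{C^{1/2,1/8}_{x,t}(Q)}\leqslant\Lambda$, and
let $Q'\Subset Q$. Each derivative of $h$ is bounded on $Q'$ by a constant
that depends only on its order, on $Q$, $Q'$, $\mu$, $\Lambda$, and on
bounds on $[\mu,\Lambda]$ for $1/f$, $f$, $g$ and finitely many derivatives
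of $f$ and $g$.
\end{enumerate}
\end{lemma}

\begin{thebibliography}{99}

\bibitem{BBD} E. Beretta, M. Bertsch, R. Dal Passo. Nonnegative solutions of
a fourth-order nonlinear degenerate parabolic equation. \emph{Arch. Rational
Mech. Anal.}, 129:175--200, 1995.

\bibitem{Bernis} F. Bernis. Finite speed of propagation and continuity of
the interface for thin viscous flows. \emph{Adv. Differential Equations},
1:337--368, 1996.

\bibitem{BF} F. Bernis, A. Friedman. Higher order nonlinear degenerate
parabolic equations. \emph{J. Differential Equations}, 83:179--206, 1990.

\bibitem{BBDK} A. L. Bertozzi, M. P. Brenner, T. F. Dupont, L. P. Kadanoff.
Singularities and similarities in interface flows. In \emph{Trends and
Perspectives in Applied Mathematics}, 155--208. Springer, 1994.

\bibitem{BP96} A. L. Bertozzi, M. C. Pugh. The lubrication approximation for
thin viscous films: regularity and long-time behavior of weak solutions.
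\emph{Comm. Pure Appl. Math.}, 49:85--123, 1996.

\bibitem{BP1} A. L. Bertozzi, M. C. Pugh. Long-wave instabilities and
saturation in thin film equations. \emph{Comm. Pure Appl. Math.},
51:625--661, 1998.

\bibitem{BP2} A. L. Bertozzi, M. C. Pugh. Finite-time blow-up of solutions
of some long-wave unstable thin film equations. \emph{Indiana Univ. Math.
J.}, 49:1323--1366, 2000.

\bibitem{Bian} S. Bian. Sharp threshold for a one-dimensional thin film
equation in the supercritical case. arXiv:2605.15634, 2026.

\bibitem{CPT} M. Chugunova, M. C. Pugh, R. M. Taranets. Research
announcement: finite-time blow up and long-wave unstable thin film
equations. arXiv:1008.0385, 2010.

\bibitem{CT} M. Chugunova, R. M. Taranets. Blow-up with mass concentration
for the long-wave unstable thin-film equation. \emph{Appl. Anal.},
95:944--962, 2016.

\bibitem{Ed} S. D. E\u{\i}del'man. \emph{Parabolic Systems}. North-Holland,
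1969.

\bibitem{HoRo} T. Hocherman, P. Rosenau. On KS-type equations describing the
evolution and rupture of a liquid interface. \emph{Phys. D}, 67:113--125,
1993.

\bibitem{HS} J. Hulshof, A. E. Shishkov. The thin film equation with
$2\leqslant n<3$: finite speed of propagation in terms of the $L^1$-norm.
\emph{Adv. Differential Equations}, 3:625--642, 1998.

\bibitem{Levine} H. A. Levine. Some nonexistence and instability theorems
for solutions of formally parabolic equations of the form
$Pu_t=-Au+\mathcal F(u)$. \emph{Arch. Rational Mech. Anal.}, 51:371--386,
1973.

\bibitem{LW} J.-G. Liu, J. Wang. Global existence for a thin film equation
with subcritical mass. \emph{Discrete Contin. Dyn. Syst. Ser. B},
22:1461--1492, 2017.

\bibitem{NS} A. Novick-Cohen, A. Shishkov. The thin film equation with
backwards second order diffusion. \emph{Interfaces Free Bound.},
12:463--496, 2010.

\bibitem{EPJ} The blow up of the thin film equations. \emph{Eur. Phys. J.
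Plus}, 2024. doi:10.1140/epjp/s13360-024-05532-1.

\end{thebibliography}

\end{document}
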